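\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmIntro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Persistently aperiodic bifurcations and a new tail law\\ for planar diffeomorphisms with bounded noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $C^2$-open set of planar diffeomorphisms for which, under additive bounded noise, the support of the stationary distribution undergoes a topological bifurcation that involves no periodic orbit. For every map in this set, the extremal orbits on the boundary of the support at the critical noise amplitude form a Cantor set with Sturmian dynamics. The description of generic bifurcations by periodic extremal orbits, valid in dimension one, therefore fails in dimension two. The new bifurcation has its own scaling law: for almost every parameter, the stationary probability of lying within distance $t$ of the boundary is $\exp(-\ln^{4+o(1)}(1/t))$.
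\end{abstract}

\section{Introduction}

A dynamical system driven by bounded noise can remain in a region forever. Its ergodic stationary distributions are supported on the minimal invariant sets of a set-valued map. As a parameter varies, such a set may suddenly explode or vanish. This event is called a \emph{topological bifurcation} \cite{LRR}, and it marks the point at which noise-induced tipping becomes possible. One would like to know which mechanisms typically cause it, and what trace they leave in the stationary distribution.

In dimension one there are good answers to both questions. Zmarrou and Homburg \cite{ZH} showed that there are three kinds of codimension-one bifurcation, each organised by a periodic orbit of extremal maps. Lamb, Olic\'on-M\'endez and Rasmussen \cite{LOR} determined the stationary probability $\cT(t)$ of lying within distance $t$ of a boundary point. They found
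\begin{equation}\label{eq:1d}
-\ln\cT(t)\asymp\ln^2(1/t)\qquad\text{and}\qquad -\ln\cT(t)\asymp t^{-1}\ln(1/t)
\end{equation}
at a hyperbolic fixed point and at a nondegenerate fold of the extremal map, respectively. These asymptotics underlie the early-warning signal of \cite{TOLA}. The authors of \cite{LOR} ask for the corresponding theory in higher dimensions, beginning with the plane. They suggest that the \emph{boundary map} of \cite{K} should connect topological bifurcations with changes in the tail.

The available evidence in dimension two suggests a similar picture. Homburg and Young \cite{HY} classified the codimension-one bifurcations of random differential equations on surfaces. For the H\'enon map with bounded noise, Lamb, Rasmussen and Tey \cite{LRT} found numerically two mechanisms: a fold of periodic orbits of the boundary map, and a heteroclinic connection between such orbits. They note that irrational rotation on the boundary is possible, and concentrate on the periodic case. It is natural to expect, as for circle maps, that a small perturbation always restores periodic orbits.

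We show that this expectation is wrong. There is an open set of planar diffeomorphisms in which \emph{every} map bifurcates along an aperiodic Cantor set. We also determine the order of the logarithm of the stationary tail at this bifurcation. It depends on the arithmetic of a rotation number, and is typically of neither form in \eqref{eq:1d}.

\subsection{Example: two competing wells}\label{sec:example}

Write $z=(x,u)\in\mathbb R^2$ and put $r=1/100$. For $i=0,1$ define the \emph{well} $J_i=[i-r,i+r]$ and the box $R_i=J_i\times[-1,1]$. Let $J=J_0\cup J_1$ and $R=R_0\cup R_1$. Fix a compact convex set $D\subset\{u\le1\}$ that contains $[-110,110]\times[-230,1]$ and has a smooth boundary of curvature less than $1/3$. Let
\[
Q=(-2,2)\times(-115,-95),\qquad z_*=(\tfrac12,-100),\qquad \lambda_0=\tfrac12,\qquad\lambda_1=4 .
\]
For small $c>0$ we use a smooth diffeomorphism $f_0$ of the plane such that
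\begin{equation}\label{eq:model}
f_0(x,u)=\Big(x+\tfrac12-2i,\ -100+\lambda_iu-cu^2-9(x-i)^2/r^2\Big)\quad\text{on }R_i .
\end{equation}
We also require that $f_0(D)\subset Q$, and that the second component of $f_0$ is at most $-100.5$ on $D\setminus R$ and at least $-100.6$ at $z_*$.

Such a map is obtained as $f_0=S\circ\Theta$. Take an orientation-preserving diffeomorphism of the circle $\partial D$ that translates $J_i\times\{1\}$ by $\frac12-2i$ for $i=0,1$. Extend it along the curves parallel to $\partial D$ up to distance $2$, and cut it off by an isotopy before distance $3$. This defines $\Theta$, which preserves $D$, fixes $z_*$ and translates each $R_i$. Then set
\[
S(x,u)=\big(g_1(x),\ -100+\lambda(x)g_2(u)-c\zeta(u)-V(x)\big),
\]
with the following smooth ingredients.
\begin{itemize}
\item $g_1,g_2$ are increasing diffeomorphisms of $\mathbb R$, equal to the identity on $[-1,1]$, with $|g_1(x)|\le1.5$ and $g_2(u)\ge-1.1$ on $D$.
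\item $\zeta$ has compact support and values in $[0,2]$, and equals $u^2$ on $[-1,1]$.
\item On the interval of radius $r$ about $\frac12-i$, we have $\lambda=\lambda_i$ and $V(x)=9(x-\frac12+i)^2/r^2$. Elsewhere, $\frac12\le\lambda\le4$ and $9\le V\le10$.
\end{itemize}

The following heuristic explains the choice. With noise of amplitude about $100$, an orbit can climb in $u$ by moving between the wells. Below $u=0$ the pattern $000\dots$ climbs best, and above it the pattern $0101\dots$ does. In between, planar topology forces the best pattern to run through intermediate rotation numbers. The bifurcation takes place at the height where the best gain is smallest. The term $-cu^2$ makes the gain of each periodic pattern strictly concave in the height, and a strictly concave function has no interior minimum. So the bottleneck avoids all periodic patterns.

\subsection{Set-up and main results}

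Let $f$ be a $C^2$ diffeomorphism of the plane, and consider
\begin{equation}\label{eq:rde}
z_{n+1}=f(z_n)+\xi_n ,
\end{equation}
where the $\xi_n$ are independent and uniformly distributed on the closed disc of radius $\eps$ about $0$. Let $F_\eps(z)$ be the closed disc of radius $\eps$ about $f(z)$. A nonempty compact set $M$ is \emph{invariant} if $F_\eps(M)=M$, and \emph{minimal} if it has no proper invariant subset.

An \emph{extremal orbit} of $M$ is a sequence $(z_n)_{n\in\mathbb Z}$ in $\partial M$ with $z_{n+1}\in F_\eps(z_n)$. Extremal orbits play the role of the fixed points of the extremal maps in \cite{LOR}. As we recall in Section~\ref{sec:boundary}, they are the projections of those orbits of the boundary map
\[
(z,\nn)\mapsto(f(z)+\eps\nn',\nn'),\qquad \nn'=\frac{Df(z)^{-T}\nn}{|Df(z)^{-T}\nn|},
\]
that stay over $\partial M$. The \emph{normal multiplier} of a step is $|Df(z)^{-T}\nn|^{-1}$.

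Fix a compact neighbourhood $D^+$ of $D$. Let $\cU$ be the set of $C^2$ diffeomorphisms $f$ for which all partial derivatives of order at most two of $f-f_0$ are smaller than $c/10$ in modulus on $D^+$. This set is $C^2$-open. The following theorems hold for every sufficiently small $c>0$.

\begin{thmIntro}[\textbf{A persistently aperiodic bifurcation}]\label{thm:1}
For every $f\in\cU$ there is an amplitude $\eps^*(f)\in(99,101)$, depending Lipschitz continuously on $f$, with the following properties.
\begin{itemize}
\item[(a)] For $99\le\eps\le\eps^*$, the set $D$ contains exactly one minimal invariant set. It lies in $\inte D$ and is the support of a unique stationary distribution. For $\eps>\eps^*$, the set $D$ contains no invariant set.
\item[(b)] Let $M$ be the minimal invariant set at $\eps^*$. Then $\partial M$ is a Jordan curve. The extremal orbits fill a Cantor set $\Lambda\subset\partial M$, on which the dynamics is topologically conjugate to the Sturmian shift of an irrational slope $\rho(f)$. In particular, no periodic orbit of the boundary map lies over $\partial M$.
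\item[(c)] Products of consecutive normal multipliers along extremal orbits of $M$ are uniformly bounded away from $0$ and $\infty$.
\end{itemize}
\end{thmIntro}

Thus a family $(f,\eps)$ that crosses the hypersurface $\eps=\eps^*(f)$ undergoes a topological bifurcation. No small perturbation of the family turns it into a fold of periodic orbits, or a connection between periodic orbits, on $\partial M$.

Let $\mu$ be the stationary distribution on $M$ at $\eps^*$, and define its tail by
\[
\cT(t)=\mu\{z:\dist(z,\partial M)\le t\}.
\]
A number $\rho$ is \emph{of type} $\nu\ge2$ if there is $\kappa>0$ with $|\rho-p/q|\ge\kappa q^{-\nu}$ for all fractions $p/q$.

\begin{thmIntro}[\textbf{Scaling of the tail at an aperiodic boundary}]\label{thm:2}
Let $f\in\cU$.
\begin{itemize}
\item[(a)] We have $\ln\cT(t)/\ln^3(1/t)\to-\infty$ as $t\to0$.
\item[(b)] If $\rho(f)$ is of type $\nu$, there is $C>0$ such that, for all small $t$,
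\[
C^{-1}\ln^{2+\frac{\nu}{\nu-1}}(1/t)\le-\ln\cT(t)\le C\ln^{2+\nu}(1/t).
\]
\end{itemize}
Both statements also hold with $\cT(t)$ replaced by the maximum of the stationary density on $\{\dist(\cdot,\partial M)\le t\}$.
\end{thmIntro}

For badly approximable slopes this gives $-\ln\cT(t)\asymp\ln^4(1/t)$. The exponent $4$ is the typical one throughout $\cU$.

\begin{thmIntro}[\textbf{The typical exponent}]\label{thm:3}
Let $f\in\cU$ and $f_s(x,u)=f(x,e^su)$. For Lebesgue-almost every $s$ with $f_s\in\cU$, the slope $\rho(f_s)$ is of type $\nu$ for every $\nu>2$. For these $s$, the tail of $f_s$ at its critical amplitude satisfies
\[
\lim_{t\to0}\frac{\ln(-\ln\cT(t))}{\ln\ln(1/t)}=4 .
\]
\end{thmIntro}

\subsection{Outlook}

Several tools below are classical. The description of the boundary by a maximisation problem is a discrete version of weak KAM theory for contact systems \cite{WWY}. The exchange argument in Lemma~\ref{lem:order} comes from Aubry--Mather theory \cite{Ba}, and the use of narrow wells is the anti-integrable limit of \cite{AA}. Lemma~\ref{lem:affine} is close to the bounded discrepancy of special intervals under a rotation \cite{Ke}.

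Sturmian sequences are also well known as optimisers \cite{BM}. For expanding maps, however, the optimiser is generically periodic \cite{Co}. Open sets of functions with a Sturmian optimiser were recently found over certain fixed beta-shifts \cite{HJXZ}. Here the dynamics itself may be perturbed freely. Aperiodicity persists because the critical amplitude solves a min--max problem.

Our results do not classify planar bifurcations. They show that any classification needs a further case. We do not know whether this case occurs in the H\'enon family, and we do not treat dimensions above two or escape times beyond $\eps^*$. It would also be interesting to know whether folds, heteroclinic connections and aperiodic sets of the present kind exhaust the generic possibilities in the plane.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} locates the critical amplitude and recalls facts about balanced sequences. Section~\ref{sec:lemma} proves the estimate on which the three theorems rest. Theorem~\ref{thm:1} is proved in Section~\ref{sec:boundary}, and Theorems~\ref{thm:2} and~\ref{thm:3} in Section~\ref{sec:tails}.

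\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Unless stated otherwise, constants $C$ and those implicit in $O(\cdot)$ depend only on the fixed choices of Section~\ref{sec:example} and on $D^+$. They do \emph{not} depend on $c$ or on $f\in\cU$. We assume $c\le10^{-4}$ and decrease $c$ finitely many times in terms of such constants.

Write $f=(X,U)$ and $\psi_\eps(s)=\sqrt{\eps^2-s^2}$. For $z\in D$ and $x'\in J$, the top of the disc $F_\eps(z)$ above $x'$ is at height
\[
G_\eps(z,x')=U(z)+\psi_\eps(x'-X(z)).
\]
For $|\eps-100|\le0.01$ and $|s|\le3.1$ we have
\begin{equation}\label{eq:psi}
|\psi_\eps'|\le0.04,\qquad0.009\le-\psi_\eps''\le0.011,\qquad1\le\partial_\eps\psi_\eps\le2 .
\end{equation}
The following properties hold for such $\eps$, directly from the construction. The last one holds for all $\eps\in[99,101]$.
\begin{itemize}
\item[(G1)] A point $(x',u')\in R$ lies in $F_\eps(z)$ if and only if $u'\le G_\eps(z,x')$. It is an interior point if the inequality is strict.
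\item[(G2)] $U+\eps\le-0.4$ on $D\setminus R$, and $G_\eps(z_*,\cdot)\ge-0.8$.
\item[(G3)] On $R_i\times J$ we have $|\partial_uG_\eps-\lambda_i|\le3c$ and $\partial_u^2G_\eps\le-c$. The function $\partial_uG_\eps$ is $Cc$-Lipschitz in $(x,u,x',\eps)$, and all derivatives of $G_\eps$ of order at most two are bounded by $C$.
\item[(G4)] For $z\in D$, the disc $F_\eps(z)$ contains the disc $B\supset Q$ of radius $70$ about $z_*$. Moreover, $F_\eps(z)\cap\{u<1\}\subset\inte D$ and $F_\eps(z)\cap\{u\le1\}\subset D$.
\end{itemize}

\subsection{The critical amplitude and the boundary graph}

Let $M_\eps$ be the closure of the set of points that can be reached from $z_*$ under \eqref{eq:rde}. It increases with $\eps$. Define $\eps^*=\sup\{\eps:M_\eps\subset D\}$.

\begin{prop}\label{prop:crit}
Theorem~\ref{thm:1}(a) holds, with minimal invariant set $M_\eps$. Moreover,
\begin{equation}\label{eq:lip}
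|\eps^*-100|\le0.002,\qquad|\eps^*(f)-\eps^*(\tilde f)|\le\sup_D|f-\tilde f|\quad(f,\tilde f\in\cU).
\end{equation}
For $M=M_{\eps^*}$, the function $w(x)=\max\{u:(x,u)\in M\}$ on $J$ is $0.04$-Lipschitz and satisfies $|w|\le0.03$. The set $\partial M\cap R$ is its graph, and
\begin{equation}\label{eq:bellman}
w(x')=\max_{x\in J}G_{\eps^*}(x,w(x),x')\qquad(x'\in J).
\end{equation}
\end{prop}

\begin{proof}
For $\eps=99.998$, the set $D\cap\{u\le0\}$ is mapped into itself, by \eqref{eq:model}, (G2) and (G4). Hence $\eps^*\ge99.998$.

Suppose that $\eps\in[99,101]$ and $M_\eps\subset D$. By (G4), $F_\eps(M_\eps)=M_\eps$, and every nonempty closed forward invariant subset of $D$ contains $z_*$, hence $M_\eps$. Doeblin's condition holds with the disc $B$. So there is a unique stationary distribution on $M_\eps$, and its support is $M_\eps$.

Suppose in addition that $\eps\in[99.998,100.01]$, and define $w$ from $M_\eps$. Then
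\[
w(x')=\max_{z\in M_\eps}G_\eps(z,x')\in[-0.8,1],
\]
and $w$ is $0.04$-Lipschitz. Put $\eta=\eps-100.002$. Since $\psi_\eps(0.501)\ge\eps-0.0013$, formula \eqref{eq:model} gives
\[
w(0)\ge\tfrac12w(0)+\eta,\qquad w(1)\ge\tfrac12w(0)+\eta,\qquad w(0)\ge4w(1)+\eta .
\]
These imply $2\eta\le w(0)\le-5\eta$. Thus $\eta\le0$, which proves the first part of \eqref{eq:lip}. As $\eta\ge-0.004$, both $w(0)$ and $w(1)$ lie in $[-0.008,0.02]$, so $|w|\le0.03$.

Every finite orbit of amplitude $\eps^*$ is a limit of orbits of smaller amplitude. Hence $M_{\eps^*}\subset D$, and the above applies to $\eps^*$. By (G2), the maximum defining $w(x')$ is attained only in $R$. This and (G3) give \eqref{eq:bellman}, and (G1) identifies $\partial M\cap R$. The bound on $w$ and (G4) give $M\subset\inte D$. For $\eps>\eps^*$, an invariant subset of $D$ would contain $M_\eps$, which is impossible.

Finally, an orbit of $f$ of amplitude $\eps$, up to its first exit from $D$, is an orbit of $\tilde f$ of amplitude $\eps+\sup_D|f-\tilde f|$. This proves the second part of \eqref{eq:lip}.
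\end{proof}

From now on $G=G_{\eps^*}$ and $\psi=\psi_{\eps^*}$. For $x,x'\in J$ define the \emph{loss} and the \emph{multiplier} by
\[
\ell(x,x')=w(x')-G(x,w(x),x')\ge0,\qquad a(x,x')=\partial_uG(x,w(x),x')\in[\tfrac13,5].
\]
A \emph{path} is a finite or infinite sequence $(x_n)$ in $J$ whose losses $\ell_n=\ell(x_n,x_{n+1})$ are at most $1$. We write $a_n=a(x_n,x_{n+1})$. The \emph{itinerary} $(\omega_n)$ is defined by $x_n\in J_{\omega_n}$. By \eqref{eq:model}, every point of a path except possibly the last lies within $r/2$ of the centre of its well.

A bi-infinite path with zero losses is called \emph{exact}. Let $\Omega\subset\{0,1\}^{\mathbb Z}$ be the set of itineraries of exact paths. By \eqref{eq:bellman} and compactness, $\Omega$ is nonempty, closed and invariant under the shift $\sigma$.

For $z=(x,u)\in R$ let $d(z)=u-w(x)$. Suppose that $z,z'\in R$ and $z'\in F_{\eps^*+\delta}(z)$, with $\delta\ge0$ small. Then (G1), (G3) and \eqref{eq:psi} give
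\begin{equation}\label{eq:height}
d(z')\le a(x,x')\,d(z)-\tfrac c2\,d(z)^2-\ell(x,x')+2\delta .
\end{equation}
If instead $z\in D\setminus R$, then $d(z')\le-0.3$ by (G2).

\subsection{Balanced sequences}

The \emph{weight} of a word over $\{0,1\}$ is its number of ones, and a \emph{factor} is a block of consecutive letters. A set of words that is closed under taking factors is \emph{balanced} if the weights of any two of its words of equal length differ by at most one. We use the following standard facts; see \cite{MH} and \cite[Section 2.1]{Lo}.
\begin{itemize}
\item[(B1)] Such a set is unbalanced if and only if it contains $0v0$ and $1v1$ for some word $v$. A balanced set has at most $m+1$ words of length $m$.
\item[(B2)] If the words of a nonempty subshift are balanced, there is a \emph{slope} $\rho\in[0,1]$ such that every word of length $m$ has weight within $1$ of $m\rho$.
\item[(B3)] If $\rho$ is irrational, the subshift is the Sturmian shift of slope $\rho$. This is a minimal Cantor set containing the sequences $\lfloor(n+1)\rho\rfloor-\lfloor n\rho\rfloor$ and $\lceil(n+1)\rho\rceil-\lceil n\rho\rceil$. It has exactly $m+1$ words of length $m$. A word belongs to it if and only if, for every $j$, each of its factors of length $j$ has weight $\lfloor j\rho\rfloor$ or $\lfloor j\rho\rfloor+1$.
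\end{itemize}

\begin{lemma}\label{lem:rational}
Consider a balanced subshift of slope $p/q$, in lowest terms. The weights of its words of length $q$ all lie in $\{p,p+1\}$, or all lie in $\{p-1,p\}$. A word $v$ of length at least $2q$ belongs to the subshift if each of its factors of length $q$ belongs to it and has weight $p$.
\end{lemma}

\begin{proof}
The weights take at most two consecutive values, and their average along any sequence is $p$. This proves the first claim. Along a sequence, the differences between these weights and $p$ have one sign and bounded sums, by (B2). So they vanish eventually, and the subshift contains a $q$-periodic sequence $\pi$ of weight $p$ per period.

The word $v$ is also $q$-periodic. Since $p$ and $q$ are coprime, each of $v$ and $\pi$ has $q$ distinct factors of length $q$. They have one in common, by (B1) if $q\ge2$ and trivially if $q=1$. Hence $v$ is a factor of $\pi$.
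\end{proof}

We call a function $\varphi$ on a subshift \emph{$K$-regular} if $|\varphi|\le K$, and if $|\varphi(\omega)-\varphi(\omega')|\le K4^{-L}$ whenever $\omega$ and $\omega'$ agree on $[-L,L]$, $L\ge0$.

\begin{lemma}\label{lem:affine}
Every $K$-regular function on a balanced subshift is affine in the letters:
\[
\varphi(\omega)=b+\sum_{k\in\mathbb Z}\gamma_k\omega_k,\qquad|b|\le CK,\qquad|\gamma_k|\le CK2^{-|k|}.
\]
\end{lemma}

\begin{proof}
For a word $v$ of length $m$, let $S_j(v)$ be the weight of its first $j$ letters. Each $S_j$ takes at most two consecutive values. We cannot have both $S_i(v)>S_i(v')$ and $S_j(v)<S_j(v')$, since the factors between positions $i$ and $j$ would then differ in weight by two. So the words of length $m$ can be listed as $v^0,\dots,v^h$, with $h\le m$, in such a way that every $S_j$ is nondecreasing along the list.

Choose $j_i$ with $S_{j_i}(v^i)>S_{j_i}(v^{i-1})$. Then $S_{j_i}-S_{j_i}(v^0)$ is the indicator function of $\{v^i,\dots,v^h\}$. Consequently, every function $g$ on words of length $m$ is affine in the letters, with coefficients at most $2m\max|g|$.

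Now write $\varphi=\sum_{L\ge0}g_L$, where $g_L$ depends only on $\omega_{-L},\dots,\omega_L$ and $|g_L|\le CK4^{-L}$. Apply the above to each $g_L$ and add the results.
\end{proof}

\section{A fundamental lemma}\label{sec:lemma}

The aim of this section is to express the product of the multipliers along a path through the number of visits to $J_1$. We first study the geometry of paths with small losses.

Put $A(x)=X(x,w(x))$. On each well, $A$ has difference quotients in $[\frac12,2]$. Its values on $J_0$ exceed those on $J_1$ by at least $\frac12$. For $x^-,x,x^+\in J$ define
\[
p=\psi'(x-A(x^-)),\qquad\cE(x^-,x,x^+)=(\partial_xG+p\,\partial_uG)(x,w(x),x^+).
\]

\begin{lemma}\label{lem:jet}
Let $(x^-,x,x^+)$ be a path with total loss $\tau$. Then $|\cE(x^-,x,x^+)|\le C\sqrt\tau$, and for all $y$ in the well of $x$,
\begin{equation}\label{eq:jet}
|w(y)-w(x)-p(y-x)|\le C(\tau+|y-x|^2).
\end{equation}
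\end{lemma}

\begin{proof}
From $w(y)\ge G(x^-,w(x^-),y)$ we obtain
\[
w(y)-w(x)\ge p(y-x)-\tau-C|y-x|^2 .
\]
Also, $G(y,w(y),x^+)\le G(x,w(x),x^+)+\tau$. Let $\tilde p=-\partial_xG/\partial_uG$, evaluated at $(x,w(x),x^+)$. As $w$ is Lipschitz, Taylor's formula gives
\[
w(y)-w(x)\le\tilde p(y-x)+C(\tau+|y-x|^2).
\]
Take $y=x\pm\frac r4\sqrt\tau$, or let $y\to x$ from both sides if $\tau=0$. This yields $|p-\tilde p|\le C\sqrt\tau$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let $(y_n)$ be an exact path, and let $(x_n)_{|n|\le L}$ be a sequence in $J$ with the same itinerary on $[-L,L]$. Then
\[
|x_0-y_0|\le4^{-L}+\sum_{|k|<L}4^{-|k|}\,|\cE(x_{k-1},x_k,x_{k+1})| .
\]
\end{lemma}

\begin{proof}
Keep each argument of $\cE$ in a fixed well. By \eqref{eq:model} and \eqref{eq:psi}, $\cE$ is $1$-Lipschitz in $x^\pm$, and it decreases in $x$ at a rate of at least $18/r^2-1\ge20$. It vanishes along $(y_n)$ by Lemma~\ref{lem:jet}. Hence, for $|n|<L$,
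\[
20|x_n-y_n|\le|x_{n-1}-y_{n-1}|+|x_{n+1}-y_{n+1}|+|\cE(x_{n-1},x_n,x_{n+1})| .
\]
Iterate this inequality $L$ times, starting from $n=0$.
\end{proof}

In particular, each $\omega\in\Omega$ is the itinerary of a unique exact path $(x_n(\omega))$, and $x_0$ is a $C$-regular function on $\Omega$.

\begin{lemma}\label{lem:order}
There is $C_1>1$ with the following property. For $m\ge1$, consider all paths $(x_0,\dots,x_{j+1})$ with $j<m$ and with losses at most $C_1^{-m}$. Then their words $\omega_0\dots\omega_j$ form a balanced set.
\end{lemma}

\begin{proof}
Let $(x^-,x,x^+)$ and $(y^-,y,y^+)$ be paths with losses at most $t$, and put $s=A(y^-)-A(x^-)$. We claim that there is $C_0\ge1$ such that
\begin{equation}\label{eq:twist}
s>C_0\sqrt t\quad\Longrightarrow\quad y-x\ge s/C_0 .
\end{equation}
Suppose first that $x$ and $y$ lie in the same well. Evaluate the two expansions \eqref{eq:jet}, based at $x$ and at $y$, at the points $y$ and $y+\frac r8(\sqrt t+|x-y|)$. This shows that their slopes $p$ differ by at most $C(\sqrt t+|x-y|)$. By \eqref{eq:psi},
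\[
s\le C(\sqrt t+|x-y|).
\]
This bound is trivial if the wells differ. So $|x-y|\ge s/(2C)$ once $s\ge2C\sqrt t$. If $x>y$, exchanging the two steps gives
\begin{align*}
2t&\ge\ell(x^-,x)+\ell(y^-,y)-\ell(x^-,y)-\ell(y^-,x)\\
&=\int_y^x\big(\psi'(v-A(y^-))-\psi'(v-A(x^-))\big)\,dv\ \ge\ 0.009\,s\,(x-y).
\end{align*}
This is impossible when $C_0$ is large, and \eqref{eq:twist} follows.

The set of words in the lemma is closed under taking factors. If it is unbalanced, (B1) provides paths $(x_n)$ and $(y_n)$ with words $1v1$ and $0v0$, of length $j+1\le m$. Then $A(y_0)-A(x_0)\ge\frac12$. For $0<n<j$ the two paths are in the same well. If $C_1$ is large, \eqref{eq:twist} therefore gives inductively
\[
A(y_n)-A(x_n)\ge\tfrac12(2C_0)^{-n}\qquad(n<j),
\]
and finally $y_j>x_j$. This contradicts $y_j\in J_0$ and $x_j\in J_1$.
\end{proof}

It follows that $\Omega$ is balanced. Let $\rho$ be its slope, and let $\Phi(\omega)=\ln a(x_0(\omega),x_1(\omega))$. By (G3), the function $\Phi-\ln\lambda_{\omega_0}$ is $Cc$-regular. Since $\ln\lambda_{\omega_0}=\omega_0\ln8-\ln2$, Lemma~\ref{lem:affine} gives
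\begin{equation}\label{eq:Phi}
\Phi(\omega)=\chi+\sum_k\gamma_k(\omega_k-\rho),\qquad|\gamma_0-\ln8|\le Cc,\qquad|\gamma_k|\le Cc\,2^{-|k|}\quad(k\ne0),
\end{equation}
for some $\chi\in\mathbb R$. We use \eqref{eq:Phi} to extend $\Phi$ to all of $\{0,1\}^{\mathbb Z}$. The extension still satisfies $|\Phi-\ln\lambda_{\omega_0}|\le Cc$. For small $c$, the sum $\Gamma=\sum_k\gamma_k$ lies in $[1,3]$.

Given a path $(x_0,\dots,x_N)$, let $L_n$ be the largest $L\le\min(n,N-n)$ for which $\omega_{n-L}\dots\omega_{n+L}$ is a word of $\Omega$. Put $L_n=0$ if there is none.

\begin{lemma}[\textbf{Products of multipliers}]\label{lem:main}
For every path $(x_0,\dots,x_N)$,
\[
\Big|\sum_{n<N}\ln a_n-\chi N-\Gamma\sum_{n<N}(\omega_n-\rho)\Big|\le C+Cc\sum_{n<N}\big(2^{-L_n}+\sqrt{\ell_n}\big).
\]
\end{lemma}

\begin{proof}
Extend the itinerary arbitrarily to $\mathbb Z$. If $L_n\ge1$, choose $\omega'\in\Omega$ that agrees with $\sigma^n\omega$ on $[-L_n,L_n]$. By (G3) and Lemmas~\ref{lem:jet} and~\ref{lem:shadow},
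\[
|\ln a_n-\Phi(\omega')|\le Cc\Big(4^{-L_n}+\sum_{k<N}4^{-|k-n|}\sqrt{\ell_k}\Big).
\]
By \eqref{eq:Phi}, $|\Phi(\omega')-\Phi(\sigma^n\omega)|\le Cc\,2^{-L_n}$. If $L_n=0$, both $\ln a_n$ and $\Phi(\sigma^n\omega)$ are within $Cc$ of $\ln\lambda_{\omega_n}$. It remains to sum over $n$ and to note that
\[
\sum_{n<N}\Phi(\sigma^n\omega)=\chi N+\Gamma\sum_{n<N}(\omega_n-\rho)+O\Big(\sum_k|k\gamma_k|\Big).\qedhere
\]
\end{proof}

\section{The boundary at the bifurcation}\label{sec:boundary}

\subsection{Irrationality of the slope}

For every amplitude above $\eps^*$, some orbit crosses the graph of $w$. We show that this is possible only in the following situation.

\begin{prop}\label{prop:irr}
We have $\chi=0$, and $\rho$ is irrational.
\end{prop}

\begin{proof}
\emph{Step 1: two passages.} Let $t>0$ be small and $\delta=t^5$. There is an orbit of amplitude $\eps^*+\delta$ that starts at $z_*$ and leaves $D$. By (G2), (G4) and \eqref{eq:model}, its last point before the first exit lies in $R$ and has $u\ge0.2$. Consider its final run in $R$, and let $d_n$ be the values of $d$ along this run. They start at or below $-0.3$ and end above $0.1$.

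If $|d_n|\ge t^2$, then $2\delta\le cd_n^2/4$, and \eqref{eq:height} gives
\begin{equation}\label{eq:amgm}
d_{n+1}\le a_nd_n-\tfrac c4d_n^2-\ell_n\le a_nd_n-|d_n|\sqrt{c\,\ell_n}.
\end{equation}
Let $n_1$ be the first index with $d_{n_1}\ge t$, and let $n_0-1$ be the last earlier index with $d_{n_0-1}\le t^2$. Then $d_{n_0}\le6t^2$ by \eqref{eq:height}. For $n_0\le n<n_1$ we have $t^2<d_n<t$, and hence $\ell_n\le5t$. By \eqref{eq:amgm},
\[
\sum_{n_0\le n<n_1}\Big(\ln a_n-\tfrac15\sqrt{c\,\ell_n}\Big)\ge\ln\frac1{6t}.
\]
Next, let $n_1$ be the first index with $d_{n_1}\ge-t^2$, and let $n_0-1$ be the last earlier index with $d_{n_0-1}\le-t$. Then $d_{n_0}\le-t/4$. For $n_0\le n<n_1$ we have $-t<d_n<-t^2$. By \eqref{eq:amgm}, $d_{n+1}<0$, $\ell_n\le t$ and $|d_{n+1}|\ge a_n|d_n|(1+\frac15\sqrt{c\,\ell_n})$. Hence
\[
\sum_{n_0\le n<n_1}\Big(\ln a_n+\tfrac1{10}\sqrt{c\,\ell_n}\Big)\le\ln(4t).
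\]

For a path $(x_0,\dots,x_N)$ write
\[
P=\chi N+\Gamma\sum_{n<N}(\omega_n-\rho),\qquad Z=\sum_{n<N}2^{-L_n}.
\]
Take $c$ so small that the factor $Cc$ in Lemma~\ref{lem:main} is at most $\sqrt c/10$. The terms involving $\ell_n$ are then absorbed. So for every small $t$ there are two paths, with losses at most $5t$, that satisfy respectively
\begin{equation}\label{eq:two}
P+Z\ge\ln(1/t)-C\qquad\text{and}\qquad P-Z\le-\ln(1/t)+C .
\end{equation}

Fix $L\ge1$. A limit of longer and longer paths with losses tending to zero is exact. Hence there is $L'$ such that, for small $t$, both paths satisfy $L_n\ge L$ whenever $L'\le n\le N-L'$. Below, $C_L$ denotes constants that may depend on $f$ and $L$, but not on $t$ or $N$.

\emph{Step 2: $\chi=0$.} Cut the itinerary into blocks of length $2L+1$ and apply (B2). This gives
\[
|P-\chi N|+Z\le\Big(\frac3{2L+1}+2^{-L}\Big)N+C_L .
\]
Take $L$ large. If $\chi<0$, then $P+Z\le C_L$. If $\chi>0$, then $P-Z\ge-C_L$. Either conclusion contradicts \eqref{eq:two} as $t\to0$.

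\emph{Step 3: $\rho$ is irrational.} Suppose that $\rho=p/q$ in lowest terms. Choose $L\ge q$ with $(2L+5)2^{-L}\le1/q$. Call $n\in[L',N-L']$ a \emph{defect} if the weight of $\omega_n\dots\omega_{n+q-1}$ is not $p$, and let $e$ be the number of defects. By Lemma~\ref{lem:rational},
\[
|P\mp\Gamma e/q|\le C_L ,
\]
with a sign that depends only on $\Omega$ and is thus the same for both paths.

For $n\in[L',N-L']$, let $j_n$ be the distance from $n$ to the nearest index that is a defect or lies outside this interval. The second part of Lemma~\ref{lem:rational} gives $L_n\ge\max(L,j_n-1)$. Therefore
\[
Z\le(2L+5)2^{-L}e+C_L\le e/q+C_L .
\]
Recall that $\Gamma\ge1$. Depending on the sign, either both paths satisfy $P-Z\ge-C_L$, or both satisfy $P+Z\le C_L$. Again this contradicts \eqref{eq:two}.
\end{proof}

By (B2), \eqref{eq:Phi} and Proposition~\ref{prop:irr}, exact paths satisfy
\begin{equation}\label{eq:bounded}
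C^{-1}\le a_ma_{m+1}\cdots a_n\le C\qquad(m\le n).
\end{equation}

\subsection{Extremal orbits}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Part (a) is Proposition~\ref{prop:crit}. By (G4), $M$ is a union of discs that all contain $B$. It is therefore star-shaped with respect to $B$, and $\partial M$ is a Jordan curve. Also $f(M)\subset Q\subset\inte M$.

Each $z'\in\partial M$ lies in $F_{\eps^*}(z)$ for some $z\in M$. For any such $z$ we have $z\in\partial M$ and $|z'-f(z)|=\eps^*$, since otherwise $z'$ would be an interior point. We call $z$ a predecessor of $z'$, and $z'$ a successor of $z$.

Let $(z_n)$ be an extremal orbit, and put $\nn_n=(z_n-f(z_{n-1}))/\eps^*$. The disc $F_{\eps^*}(z_{n-1})$ is contained in $M$, while the open set $\{z:|f(z)-z_{n+1}|<\eps^*\}$ is disjoint from $M$. Their boundaries are thus tangent at $z_n$, and
\begin{equation}\label{eq:normal}
Df(z_n)^T\nn_{n+1}=k_n\nn_n,\qquad k_n>0 .
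\end{equation}
So $(z_n,\nn_n)$ is an orbit of the boundary map, with normal multipliers $k_n$. The same argument applies to any predecessor and any successor of $z_n$, so both are unique. Hence the extremal orbits fill a compact set $\Lambda$, and they are the orbits of a homeomorphism $T$ of $\Lambda$.

The segments $[f(z),Tz]$, $z\in\Lambda$, realise the distance $\eps^*$ between $f(M)$ and $\partial M$. They have distinct endpoints, so by the triangle inequality they are pairwise disjoint. They cross the annulus between $f(\partial M)$ and $\partial M$, and therefore meet these two curves in the same cyclic order. As $f$ preserves orientation, $T$ preserves the cyclic order on $\partial M$. It thus extends to an orientation-preserving homeomorphism of this curve.

The map $\omega\mapsto(x_0(\omega),w(x_0(\omega)))$ conjugates $\sigma|_\Omega$ to the restriction of $T$ to a set $\Lambda_0\subset\Lambda\cap\inte R$. By Proposition~\ref{prop:irr} and (B3), $\Lambda_0$ is a minimal Cantor set. The circle homeomorphism therefore has an irrational rotation number, and every forward orbit has limit set $\Lambda_0$ \cite[Chapter 11]{KH}. In particular, every extremal orbit visits $R$ at arbitrarily large times. By (G2), predecessors of points of $\partial M\cap R$ lie in $R$. So the whole orbit lies on the graph of $w$, and $\Lambda=\Lambda_0$. This proves (b).

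Finally, let $\nn_n^u$ be the vertical component of $\nn_n$, which is close to $1$. The vertical component of \eqref{eq:normal} reads $a_n\nn^u_{n+1}=k_n\nn^u_n$. So (c) follows from \eqref{eq:bounded}.
\end{proof}

\section{Tails of stationary distributions}\label{sec:tails}

In the first two subsections, constants may depend on $f$. Define
\[
\cA_t=\{z\in R:-t\le d(z)\le0\},\qquad\Delta(m)=\min_{1\le q\le m}\frac{q\rho-\lfloor q\rho\rfloor}{q}.
\]
It suffices to estimate $\mu(\cA_t)$, for the following reason.

\begin{lemma}\label{lem:layer}
For small $t$ we have $\mu(\cA_t)\le\cT(t)\le\mu(\cA_{Ct})$. The maximum of the stationary density on $\{\dist(\cdot,\partial M)\le t\}$ lies between $\cT(t)/C$ and $\cT(Ct)$.
\end{lemma}

\begin{proof}
Let $z\in M$ and $z'\in F_{\eps^*}(z)$. The map $f+z'-f(z)$ sends $M$ into $M$ and $z$ to $z'$. Hence
\begin{equation}\label{eq:depth}
\dist(z,\partial M)\le C\dist(z',\partial M).
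\end{equation}
The density at $z'$ equals $\mu\{z:z'\in F_{\eps^*}(z)\}/(\pi\eps^{*2})$, so \eqref{eq:depth} gives the upper bound for it. The lower bound for its maximum is obvious, as is $\mu(\cA_t)\le\cT(t)$.

The points of $\partial M$ with $n$ consecutive successors form a compact set $K_n$. These sets decrease to $\Lambda\subset\inte R$, so $K_n\subset\inte R$ for some fixed $n$. Let $z_0,\dots,z_n$ be an orbit in $M$ with $\dist(z_n,\partial M)\le t$. By \eqref{eq:depth}, all its points are within $Ct$ of $\partial M$. By compactness, $z_0$ is close to $K_n$ when $t$ is small. Hence $z_0\in\cA_{Ct}$, and stationarity gives $\cT(t)\le\mu(\cA_{Ct})$.
\end{proof}

\subsection{Upper bounds on the tail}

\begin{proof}[Proof of Theorem~\ref{thm:2}(a) and of the first inequality in (b)]
Let $(z_n)_{n\le0}$ be the stationary process, and suppose that $z_0\in\cA_t$. Assume that $z_{-N},\dots,z_0\in\cA_{\sqrt t}$ and $z_{-N-1}\notin\cA_{\sqrt t}$. We bound $N$ from below.

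By (G2), $z_{-N-1}\in R$. Inequality \eqref{eq:height} with $\delta=0$ gives $|d_{n+1}|\ge a_n|d_n|+\ell_n$. Hence $|d_{-N}|\ge\sqrt t/3$, the losses of the path $(x_{-N},\dots,x_0)$ are at most $\sqrt t$, and
\[
\sum_{-N\le n<0}\ln a_n\le\ln(3\sqrt t).
\]
Let $m$ be the largest integer with $\sqrt t\le C_1^{-m}$, so that $m\asymp\ln(1/t)$. The balanced set of Lemma~\ref{lem:order} contains all words of $\Omega$ of length at most $m$. By the word counts in (B1) and (B3), it contains no others. So every factor of $\omega_{-N}\dots\omega_{-1}$ of length at most $m$ is a word of $\Omega$.

Cut this itinerary into blocks of the length $q$ that realises $\Delta(m)$. By (B3),
\[
\sum_{-N\le n<0}(\omega_n-\rho)\ge-N\Delta(m)-1 .
\]
The error term in Lemma~\ref{lem:main} is at most $C+CN(2^{-m/2}+t^{1/4})\le C+CN/m^2$. Since $\chi=0$, we conclude that, for small $t$,
\[
N\ge N_t:=\Big\lfloor\frac{\ln(1/t)}{C(\Delta(m)+m^{-2})}\Big\rfloor .
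\]

Thus $z_0\in\cA_t$ forces the last $N_t$ points to lie in $\cA_{\sqrt t}$. The transition density is at most $1$, and $\cA_{\sqrt t}$ has area at most $\sqrt t$. Therefore $\mu(\cA_t)\le t^{N_t/2}$, that is,
\begin{equation}\label{eq:upper}
-\ln\mu(\cA_t)\ge\frac{\ln^2(1/t)}{C(\Delta(m)+m^{-2})}.
\end{equation}

Let $q_1\le q_2$ be the denominators of the two neighbours of $\rho$ in the Farey sequence of order $m$. Both neighbours are within $1/(q_1q_2)$ of $\rho$, so $\Delta(m)\le1/(q_1q_2)$. Moreover, $q_2\ge m/2$. As $\rho$ is irrational, $q_1\to\infty$. Hence $m\Delta(m)\to0$, and \eqref{eq:upper} proves (a).

If $\rho$ is of type $\nu$, then $\kappa q_1^{-\nu}\le1/(q_1q_2)$, so $q_1^{\nu-1}\ge\kappa m/2$. This gives $\Delta(m)+m^{-2}\le Cm^{-\nu/(\nu-1)}$, and the first inequality in (b) follows.
\end{proof}

\subsection{Lower bounds on the tail}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:2}(b)]
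We approach the boundary along a rotation whose phase slowly falls behind. Put
\[
\alpha=\frac1{\nu+1},\qquad m_n=\lfloor n^\alpha\rfloor,\qquad\eta_n=\eta\,n^{\alpha-1},
\]
where $0<\eta<\rho$, $2\eta\le\kappa3^{-\nu}$ and $b:=\Gamma\eta/(2\alpha)\le1$. For $n\ge1$ define
\[
\theta_1=0,\qquad\theta_{n+1}=\theta_n+\rho-\eta_n,\qquad\omega_n=\lfloor\theta_{n+1}\rfloor-\lfloor\theta_n\rfloor\in\{0,1\}.
\]

\emph{Step 1: a path with very small losses.} For large $n$ and $|k-n|\le m_n$,
\[
\eta_k\le2\eta\,n^{-\nu\alpha}\le\kappa(3m_n)^{-\nu}\le\Delta(3m_n).
\]
Over any $j$ consecutive steps in this window, $\theta$ therefore increases by an amount in $[\lfloor j\rho\rfloor,j\rho]$. By (B3), $\omega_{n-m_n}\dots\omega_{n+m_n}$ is a word of $\Omega$.

Choose $\omega^{(n)}\in\Omega$ having this word on $[-m_n,m_n]$, and put $x_n=x_0(\omega^{(n)})$. Since $x_0$ is regular, $|x_{n+1}-x_1(\omega^{(n)})|\le C4^{-m_n}$. Hence $\ell_n\le C4^{-m_n}$. For large $n_0$, Lemma~\ref{lem:main} now gives
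\[
\sum_{n_0\le k<n}\ln a_k=-\Gamma\sum_{n_0\le k<n}\eta_k+O(1),
\]
uniformly in $n_0$ and $n$. Define depths $t_n$ by $t_{n_0}=\exp(-bn_0^\alpha)$ and $t_{n+1}=a_nt_ne^{\Gamma\eta_n/2}$. Then $t_n\asymp\exp(-bn^\alpha)$, with constants independent of $n_0$.

\emph{Step 2: a chain of squares.} Let $B_n$ be the square of half-side $4^{-m_n}$ centred at $(x_n,w(x_n)-t_n)$. For $z\in B_n$ and $(x',u')\in B_{n+1}$,
\[
G(z,x')-u'\ge t_{n+1}-a_nt_n-Ct_n^2-C4^{-m_n}\ge\tfrac16\eta_nt_n-Ct_n^2-C4^{-m_n}.
\]
Since $b\le1<\ln4$, the right-hand side is positive for all $n\ge n_0$, provided that $n_0$ is large. For such $n_0$ we also have $B_n\subset\cA_{2t_n}$. In particular $\mu(B_{n_0})>0$.

By (G1), $B_{n+1}\subset F_{\eps^*}(z)$ for every $z\in B_n$. Stationarity gives $\mu(B_{n+1})\ge C^{-1}16^{-m_{n+1}}\mu(B_n)$, and so
\[
\mu(\cA_{2t_n})\ge\exp(-Cn^{1+\alpha}).
\]
We have $2t_n\le t$ for $n=\lceil C\ln^{\nu+1}(1/t)\rceil$. For this $n$, we get $n^{1+\alpha}\le C\ln^{\nu+2}(1/t)$. Together with Lemma~\ref{lem:layer}, this completes the proof of Theorem~\ref{thm:2}.
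\end{proof}

\subsection{Typical slopes}

Constants are again independent of $c$ and $f$. We show that the slope cannot stay in a small interval over a large range of parameters. Objects belonging to a second map $\tilde f$ carry a tilde.

\begin{prop}\label{prop:trans}
There are $C,E_0>0$ with the following property. Let $f$ and $\tilde f(x,u)=f(x,e^hu)$ belong to $\cU$. Suppose that $\Omega$ and $\tilde\Omega$ have the same words of length $2m+1$, and that $|h|+\max|w-\tilde w|+2^{-m}\le E_0$. Then
\[
|h|\le C(|\rho-\tilde\rho|+2^{-m}).
\]
\end{prop}

\begin{proof}
On $\tilde\Omega$ consider the $C$-regular function $\varphi=(\tilde w-w)\circ\tilde x_0$. Write $\|\varphi\|$ for its maximum modulus, and put $E=|h|+\|\varphi\|+2^{-m}$.

\emph{Step 1: a linear equation for $\varphi$.} We have $\tilde G(x,u,x')=G_{\tilde\eps^*}(x,e^hu,x')$, and $|\tilde\eps^*-\eps^*|\le C|h|$ by \eqref{eq:lip}. Hence $\tilde G-G$ has $C^1$ norm at most $C|h|$ on $\{|u|\le\frac12\}$. Along exact paths of $\tilde f$ the function $\tilde\cE$ vanishes, so $|\cE|\le CE$ there.

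Given $\omega\in\tilde\Omega$, choose $\omega'\in\Omega$ that agrees with it on $[-m,m]$. Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:close}
|\tilde x_k(\omega)-x_k(\omega')|\le CE\qquad(k=0,1).
\end{equation}
By Lemma~\ref{lem:jet} with $\tau=0$, the loss $\ell$ vanishes to second order at $(x_0(\omega'),x_1(\omega'))$. Thus $\ell(\tilde x_0,\tilde x_1)\le CE^2$. Now subtract the identities
\[
\tilde w(\tilde x_1)=\tilde G(\tilde x_0,\tilde w(\tilde x_0),\tilde x_1),\qquad w(\tilde x_1)=G(\tilde x_0,w(\tilde x_0),\tilde x_1)+\ell(\tilde x_0,\tilde x_1).
\]
This yields
\begin{equation}\label{eq:linear}
\varphi\circ\sigma=e^{\tilde\Phi}\varphi+g+O(E^2),
\end{equation}
where $g=(\tilde G-G)(\tilde x_0,w(\tilde x_0),\tilde x_1)$ is $C|h|$-regular.

\emph{Step 2: solving the equation.} Let $\omega^+$ and $\omega^-$ be the first and the second sequence in (B3), for the slope $\tilde\rho$. They differ only at the positions $-1,0$, where they read $10$ and $01$, respectively. Put
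\[
j_k=\varphi(\sigma^k\omega^+)-\varphi(\sigma^k\omega^-),\qquad\Sigma=\sum_{k\ne0}|k|\,|j_k| .
\]
Regularity gives $|j_k|\le C4^{-|k|}$. Let $\beta_k$ be the coefficients of $\varphi$ from Lemma~\ref{lem:affine}. Then $j_k=\beta_{-1-k}-\beta_{-k}$, and $\beta_k\to0$ as $|k|\to\infty$. So each $\beta_k$ is, up to sign, a tail sum of the $j_i$ that does not involve $j_0$, and $\sum_k|\beta_k|\le\Sigma$. The oscillation of $\varphi$, and in particular $|j_0|$, is thus at most $\Sigma$.

Put $a_k^\pm=\exp\tilde\Phi(\sigma^k\omega^\pm)$. By \eqref{eq:linear},
\begin{equation}\label{eq:jump}
j_{k+1}=a_k^+j_k+(a_k^+-a_k^-)\varphi(\sigma^k\omega^-)+O(4^{-|k|}|h|+E^2).
\end{equation}
For $k\ne-1,0$ we have $|a_k^+-a_k^-|\le Cc\,4^{-|k|}$. Solve \eqref{eq:jump} backwards from $k=L$ and forwards from $k=-L$, using \eqref{eq:bounded}. We obtain
\[
|j_k|\le C\big(4^{-L}+4^{-|k|}(c\|\varphi\|+|h|)+LE^2\big)\qquad(1\le|k|\le L).
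\]
The choice $L=\lceil\log_2(1/E)\rceil$ then gives
\[
\Sigma\le C(c\|\varphi\|+|h|+E^{3/2}).
\]
For $k=-1$ the two sequences are in different wells, so $a_{-1}^+-a_{-1}^-\ge3$. Equation \eqref{eq:jump} therefore bounds $|\varphi(\sigma^{-1}\omega^-)|$ by $C(\Sigma+|h|+E^2)$. Combined with the bound on the oscillation, this gives $\|\varphi\|\le C(cE+|h|+E^{3/2})$. If $c$ and $E_0$ are small, it follows that
\begin{equation}\label{eq:E}
E\le C(|h|+2^{-m}).
\end{equation}

\emph{Step 3: both boundaries are neutral.} For $\omega\in\tilde\Omega$,
\[
\tilde\Phi(\omega)=h+\ln(\partial_uG_{\tilde\eps^*})\big(\tilde x_0,e^h\tilde w(\tilde x_0),\tilde x_1\big).
\]
By (G3) and \eqref{eq:close}, this differs from $h+\Phi(\omega')$ by at most $CcE$. By \eqref{eq:Phi}, the extended function $\Phi$ satisfies $|\Phi(\omega')-\Phi(\omega)|\le C2^{-m}$.

Integrate with respect to a shift-invariant probability measure on $\tilde\Omega$. Since $\chi=\tilde\chi=0$, the integral of $\tilde\Phi$ is $0$, and that of $\Phi$ is $\Gamma(\tilde\rho-\rho)$. With \eqref{eq:E}, we find
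\[
|h|\le3|\rho-\tilde\rho|+Cc|h|+C2^{-m}.
\]
The claim follows for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $w_s$ be the boundary graph of $f_s$. The space $\mathbb R\times C(J)$ is separable. So the set $\{s:f_s\in\cU\}$ is a countable union of sets $I$ such that
\[
|s-s'|+\max|w_s-w_{s'}|\le E_0/2\qquad(s,s'\in I).
\]
Fix one such $I$ and a number $\nu>2$. For $0\le p\le q$ let
\[
I^\pm_{p,q}=\{s\in I:0<\pm(\rho(f_s)-p/q)<q^{-\nu}\}.
\]
No fraction with denominator at most $q$ separates two slopes coming from the same set $I^\pm_{p,q}$. By (B3), the corresponding shifts have the same words of length at most $q$. For large $q$, Proposition~\ref{prop:trans} shows that $I^\pm_{p,q}$ has diameter at most $C(q^{-\nu}+2^{-q/2})$.

These bounds are summable over $p$ and $q$. By the Borel--Cantelli lemma, almost every $s\in I$ lies in only finitely many of the sets $I^\pm_{p,q}$. As $\rho(f_s)$ is irrational, it is then of type $\nu$. Taking a sequence $\nu\downarrow2$ proves the first claim. The limit follows from Theorem~\ref{thm:2}(b), since both exponents there tend to $4$.
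\end{proof}

\end{document}
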